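\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\renewcommand{\cite}{\citet}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{xmpl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tmeet}{t_{\mathrm{meet}}}
\newcommand{\tcoal}{t_{\mathrm{coal}}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[QSDs for the Voter Model on General Graphs]{Quasi-Stationary Distributions for the Voter Model on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quasi-stationary distribution (QSD) of the voter model for every sequence of finite graphs, or of irreducible Markov chains, whose mixing time is negligible compared with the meeting time $\tmeet$ of two walks. In total variation, the QSD is asymptotically the law of the unconditioned model started from a uniform mixture of product measures and run for time $\tcoal-2\tmeet+o(\tmeet)$, where $\tcoal$ is the mean coalescence time. As a result, the density of an opinion is uniformly distributed with probability $\exp(2-\tcoal/\tmeet)+o(1)$, and is close to $0$ or $1$ otherwise. The proof shows that, under the same hypothesis, the full coalescence time follows Kingman's law up to a deterministic delay. We also show that the hypothesis is equivalent to homogeneity of the QSD. For arbitrary chains, we give a necessary and sufficient condition for the QSD to charge balanced configurations.
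\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the \emph{voter model}, each vertex of a graph repeatedly discards its opinion in favor of that of a neighbor, see \cite{Liggett}. On a finite connected graph this always ends in \emph{consensus}. The natural substitute for an equilibrium is the \emph{quasi-stationary distribution} (QSD), the long-time law of the opinions given that consensus has not yet occurred. Known examples behave very differently from one another. On the complete graph the number of votes for a given opinion is uniformly distributed, see \cite{DV}. On the complete bipartite graph $K_{n,m}$ with $m$ fixed and $n\to\infty$, \cite{BPSV} found that all vertices agree apart from a Sibuya-distributed number of dissenters. Multipartite graphs are considered in \cite{Capannoli}, and a continuum model on the circle in \cite{FT}.

These computations rely on symmetry. They do not say which feature of a graph decides whether a long-lived disagreement is a contest between two sizeable camps or the work of a few holdouts, a question that \cite{BPSV} ask about $K_{n,m}$. In this paper we answer it for general graphs. When the random walk mixes quickly we identify the whole QSD, and we find that the balance between the two behaviors is set by a single number.

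Let $V$ be a finite set with $|V|\ge2$, and let $q(x,y)$ be the jump rates of an irreducible Markov chain on $V$, which we call the \emph{walk}. Reversibility is not assumed. In the voter model $(\eta_t)$ on $\{0,1\}^V$, the vertex $x$ adopts the opinion of $y$ at rate $q(x,y)$. The usual model on a graph has $q(x,y)=1/\deg(x)$ for neighbors $x,y$. We write $\pi$ for the stationary distribution of the walk and
$$\theta=\theta(\eta)=\sum_{x}\pi(x)\eta(x)$$
for the \emph{density} of a configuration. Let $\tmix$ be the total variation mixing time, and let $\tmeet$ be the mean time at which two independent stationary walks first meet. If coalescing walks are started from all vertices, $\sigma_j$ denotes the first time at which at most $j$ of them remain. We put $\sigma=\sigma_1$ and $\tcoal=E[\sigma]$.

Exactly one QSD $\nu$ is invariant under exchanging the two opinions, and every QSD reduces to $\nu$ once we forget which opinion is which, see Proposition \ref{prop:qsd}. Under $\nu$ the consensus time is exponential, and we call its rate $\lambda$. Define
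$$D(x,y)=\nu\big(\eta(x)\ne\eta(y)\big),\qquad b=\sum_{x,y}\pi(x)\pi(y)D(x,y)=2E_\nu[\theta(1-\theta)].$$
Thus $b$ is small precisely when $\nu$ is concentrated near consensus, as measured by $\theta$. Finally, let $\mu_0$ be the law obtained by drawing a number uniformly from $[0,1]$ and giving the vertices independent Bernoulli opinions with that mean. Let $\mu_t$ be the law at time $t$ of the voter model started from $\mu_0$, with no conditioning. All limits are taken along a sequence of walks, whose index we suppress.

\begin{thm}\label{th:main}
Suppose that $\tmix=o(\tmeet)$. Then $\lambda\tmeet\to1$, and the following hold with
$$a=\exp(2-\lambda\tcoal).$$
\begin{enumerate}
\item There are times $s\ge 0$ with $s=\tcoal-2\tmeet+o(\tmeet)$ such that
$$\|\nu-\mu_s\|_{\TV}\to0.$$
\item We have $b\sim a/3$, and $\nu(\theta\in I)\sim a|I|$ for every nondegenerate closed interval $I\subset(0,1)$.
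\item Let $w=\sqrt{\tmix\tmeet}$. Uniformly over sets $A\subset V$ of bounded size and nonconstant $\zeta\in\{0,1\}^A$,
$$\nu(\eta|_A=\zeta)=a\big(\mu_w(\eta|_A=\zeta)+o(1)\big).$$
\end{enumerate}
\end{thm}

Parts (2) and (3) give exact asymptotics even when $a\to0$. In particular, we have the following limit law.

\begin{cor}\label{cor:density}
If $\tmix=o(\tmeet)$ and $\tcoal/\tmeet\to c$, then $c\in[2,\infty]$ and the law of $\theta$ under $\nu$ converges weakly to
$$e^{2-c}\,\mathrm{Unif}[0,1]+(1-e^{2-c})\,\frac{\delta_0+\delta_1}{2}.$$
\end{cor}

Every $c\in[2,\infty]$ occurs for complete bipartite graphs, see Example \ref{ex:bipartite}. Behind Theorem \ref{th:main} is a result on coalescing walks. Let $Z_2,Z_3,\dots$ be independent exponential random variables with rates $\binom i2$, the holding times of Kingman's coalescent.

\begin{thm}\label{th:coal}
Suppose that $\tmix=o(\tmeet)$. Then for each $j\ge1$,
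$$\frac{\sigma_j-\tcoal}{\tmeet}+2\ \Longrightarrow\ \sum_{i>j}Z_i.$$
In particular, $\sigma/\tmeet\Rightarrow\sum_{i\ge2}Z_i$ if and only if $\tcoal\sim2\tmeet$.
\end{thm}

The question of when $\sigma$ follows Kingman's law goes back to \cite{Cox} and \citet[Chapter 14]{AF}, see also \citet[Section 5.5]{Aldous}. For a bounded number of stationary walkers, the condition $\tmix=o(\tmeet)$ suffices by \cite{CCC}, and we use their theorem. For the full system, \cite{Oliveira13} proved Kingman's law under this condition for transitive reversible walks. For other walks he required that $\alpha\log(1/\alpha)\log^4|V|\to0$, where $\alpha=(1+q_{\max}\tmix)\pi_{\max}$, with $q_{\max}$ the largest total jump rate and $\pi_{\max}=\max\pi$. Some extra condition is needed, since $\tcoal/\tmeet$ may diverge. Theorem \ref{th:coal} says that a deterministic delay is the only thing that can go wrong. It also leads to a simple criterion for the delay to vanish.

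\begin{cor}\label{cor:log}
If the walks are reversible and $\tmix\log^2|V|=o(\tmeet)$, then $\tcoal\sim2\tmeet$. Hence $\sigma/\tmeet\Rightarrow\sum_{i\ge2}Z_i$, and $\theta$ is asymptotically uniform under $\nu$.
\end{cor}

For lazy discrete-time walks, \cite{KMS} proved under such a condition that coalescence and meeting times have the same order, and they showed that the power of the logarithm is optimal. They did not obtain the constant or the limit law.

By Theorem \ref{th:main}, each voter disagrees with almost every other voter with the same probability $b$. This homogeneity is in fact equivalent to the hypothesis.

\begin{thm}\label{th:converse}
For any sequence of walks, $\tmix=o(\tmeet)$ if and only if
\begin{equation}\label{eq:homog}
\max_x\sum_y\pi(y)\left|\frac{D(x,y)}{b}-1\right|\to0.
\end{equation}
\end{thm}

Our last result makes no assumption on the walk. Let $h(x,y)$ be the positive eigenfunction of two walks killed when they meet, normalized to have maximum $1$ and set to $0$ on the diagonal. Put $\kappa=\sum_{x,y}\pi(x)\pi(y)h(x,y)$.

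\begin{thm}\label{th:general}
There is an absolute constant $C$ such that for every walk,
$$\frac{\kappa}{3}\,e^{-2\lambda\tcoal}\le b\le\min\left\{\kappa,\ C(\lambda\tcoal)^{-1/5}\right\}.$$
Thus, along any sequence, $b$ stays bounded away from $0$ if and only if $\lambda\tcoal$ and $1/\kappa$ stay bounded.
\end{thm}

We do not identify the QSD when $\tmix$ is comparable to $\tmeet$. The case of $K_{n,m}$ with $m$ fixed is of this kind, and there our results give $b\to0$ but not the Sibuya law.

Section \ref{sec:dual} sets up the duality with coalescing walks, and Section \ref{sec:QSD} uses it to characterize $\nu$. Theorem \ref{th:coal} and Corollary \ref{cor:log} are proved in Section \ref{sec:coal}. Section \ref{sec:main} contains the proof of Theorem \ref{th:main}, followed by examples. Theorems \ref{th:converse} and \ref{th:general} are proved in Section \ref{sec:general}.

\section{Voter Model and Its Dual}\label{sec:dual}

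Attach to each ordered pair $(x,y)$ of distinct vertices an independent Poisson process of rate $q(x,y)$, at whose points any walker standing at $x$ jumps to $y$. Let $\Phi_t(x)$ be the position at time $t$ of the walker started from $x$. The walkers move independently until they meet and together afterwards, and $\Phi_{t+r}=\Phi'_r\circ\Phi_t$ with $\Phi'$ an independent copy of $\Phi$. The classical duality states that
\begin{equation}\label{eq:duality}
\eta_t\overset{d}{=}\eta_0\circ\Phi_t,
\end{equation}
where $\eta_0$ is independent of $\Phi$ and may use any number of opinions. We write
$$A_t=\Phi_t(V),\qquad \rho_t(y)=P(y\in A_t),\qquad N(t)=E|A_t|.$$
The function $N$ is continuous and decreases from $|V|$ to $1$. For a measure $\alpha$ on $V$, we write $|\alpha|$ for its mass. Inequalities between measures are pointwise.

Let $P_t$ be the transition function of the walk and $\delta(t)=\max_x\|P_t(x,\cdot)-\pi\|_{\TV}$. We take $\tmix=\inf\{t:\delta(t)\le1/(2e)\}$, so that $\delta(j\tmix)\le e^{-j}$ for integers $j\ge 0$. The first meeting time of independent walks $X$ and $Y$ is denoted by $M$, and
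$$p(t)=P_{\pi,\pi}(M\le t),\qquad p^*(t)=\max_xP_{x,\pi}(M\le t).$$
The symbol $\xi_k$ stands for the set formed by $k$ independent samples from $\pi$, independent of everything else.

We will often build $k$ coalescing walkers from independent walks $X^1,\dots,X^k$. Walker $i$ follows $X^i$ until it meets a walker of smaller index, and follows that walker from then on. In this coupling, every walker is located at time $t$ at one of the points $X^1_t,\dots,X^k_t$.

The next lemma is due to \citet[Lemma 1]{Arratia} on $\mathbb Z^d$. We include a proof for general rates.

\begin{lem}\label{lem:neg}
For $y\ne z$ we have $P(y,z\in A_t)\le\rho_t(y)\rho_t(z)$. Consequently, $\operatorname{Var}|A_t\cap B|\le\rho_t(B)$ for every $B\subset V$.
\end{lem}

\begin{proof}
Start the voter model with distinct opinions, and let $B_r$ and $C_r$ be the sets holding the initial opinions of $y$ and $z$ at time $r$. Let $g_r(B)$ be the probability that an opinion initially held exactly on $B$ is still present at time $r$. This is increasing in $B$. Put
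$$F(r)=E[g_{t-r}(B_r)\,g_{t-r}(C_r)].$$
By \eqref{eq:duality}, $F(0)=\rho_t(y)\rho_t(z)$ and $F(t)=P(y,z\in A_t)$. By the backward equation, $F'(r)$ is the expected sum, over all possible updates, of the rate of the update times the product of the increments of the two factors. An update that changes both sets enlarges one and shrinks the other. Hence $F'\le0$.
\end{proof}

\begin{lem}\label{lem:triple}
We have $p^*(t)\le\sqrt{p(t)}$. Moreover, if $X,Y,Y'$ are independent walks with initial laws $\gamma,\pi,\pi$, then
$$P(X\text{ meets both }Y\text{ and }Y'\text{ by time }t)\le2P_{\gamma,\pi}(M\le t)\,p^*(t).$$
\end{lem}

\begin{proof}
Let $m=\pi\{y:\Phi_t(y)=\Phi_t(x)\}$. Then $E[m]=P_{x,\pi}(M\le t)$. Also $E[m^2]\le p(t)$, because two walkers that have both merged with the walker from $x$ have merged with each other. This gives the first claim. At the first meeting of $X$ and $Y$, the walk $Y'$ is stationary and independent of $(X,Y)$. The strong Markov property therefore bounds the probability that $X$ meets $Y$ and then $Y'$, by time $t$, by $P_{\gamma,\pi}(M\le t)p^*(t)$. The other order is symmetric.
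\end{proof}

\section{Quasi-Stationary Distributions}\label{sec:QSD}

Let $\Omega$ be the set of nonconstant configurations and $\tau=\inf\{t:\eta_t\notin\Omega\}$. A probability measure on $\Omega$ is a QSD if, started from it, the conditional law of $\eta_t$ given $\tau>t$ does not depend on $t$. Equivalently, it is a left eigenvector of the generator restricted to $\Omega$. The discrete-time voter model of \cite{BPSV} has transition matrix $I+\mathcal L/|V|$, where $\mathcal L$ is the generator of our model with $q(x,y)=1/\deg(x)$. Their QSD is therefore a QSD in our sense.

Consider two walks as an unordered pair, killed when they meet. This chain is irreducible. Indeed, to pass from $\{x,y\}$ to $\{z,y\}$, take a simple directed path from $x$ to $z$. If it avoids $y$, move the walker at $x$ along it. Otherwise, first move the walker at $y$ to $z$ and then move the walker at $x$ to $y$. By the Perron--Frobenius theorem, there are a unique $\lambda>0$ and a unique symmetric $h$, positive off the diagonal, zero on it and with maximum $1$, such that
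\begin{equation}\label{eq:h}
E_{x,y}[h(X_t,Y_t);M>t]=e^{-\lambda t}h(x,y).
\end{equation}
In particular, $P_{x,y}(M>t)\le e^{-\lambda t}/\min_{x'\ne y'}h(x',y')$.

The following proposition is elementary. The identification of the absorption rate through two walks is from \citet[Section 4]{BPSV}, and \cite{FT} use eigenfunctions of a dual process to describe a QSD in the continuum. By the \emph{symmetrization} of a law we mean its average with its image under $\eta\mapsto1-\eta$.

\begin{prop}\label{prop:qsd}
There is a unique symmetric QSD $\nu$. The symmetrization of every QSD is $\nu$, and for every $\eta\in\Omega$ the symmetrization of $P_\eta(\eta_t\in\cdot\mid\tau>t)$ converges to $\nu$ as $t\to\infty$. Furthermore, $P_\nu(\tau>t)=e^{-\lambda t}$, the function $D$ is a multiple of $h$, and
$$u(A)=\nu(\eta\text{ is not constant on }A)$$
satisfies, for all nonempty $A\subset V$,
\begin{equation}\label{eq:u}
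E[u(\Phi_t(A))]=e^{-\lambda t}u(A),\qquad u(A)\le(|A|-1)\max D.
\end{equation}
\end{prop}

\begin{proof}
For three independent walks, let $E_{ij}$ be the event that walks $i$ and $j$ do not meet by time $t$. Two applications of the Cauchy--Schwarz inequality give
$$P(E_{12}\cap E_{13}\cap E_{23})\le\big(P(E_{12})P(E_{13})P(E_{23})\big)^{1/2}=O(e^{-3\lambda t/2})\quad\text{as }t\to\infty.$$
Hence $P(|\Phi_t(A)|\ge3)=O(e^{-3\lambda t/2})$. The generator of $\Phi_t(A)$, restricted to sets of size at least two, is block triangular, with one block for pairs and one for larger sets. It follows that $-\lambda$ is a simple eigenvalue and that all other eigenvalues have smaller real part. The corresponding left eigenvector is positive on pairs and zero on larger sets.

A QSD exists by the Perron--Frobenius theorem, and its symmetrization is again a QSD. Given any QSD, with absorption rate $\lambda'$, define $u$ as in the statement. By \eqref{eq:duality}, $E[u(\Phi_t(A))]=e^{-\lambda't}u(A)$. The restriction of $u$ to pairs is nonnegative and nonzero, so $\lambda'=\lambda$ and this restriction is a multiple of $h$. Since $-\lambda$ is simple and $u(V)=1$, the function $u$ is the same for all QSDs. It determines a symmetric law, because such a law gives the event $\{\eta\equiv1\text{ on }A\}$ probability $(1-u(A))/2$.

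For $\eta\in\Omega$, duality and the spectral description above show that
$$e^{\lambda t}P_\eta(\eta_t\text{ is not constant on }A)\to c\,u(A)$$
with $c=c(\eta)>0$. Dividing by the case $A=V$ proves the convergence. The inequality in \eqref{eq:u} is a union bound.
\end{proof}

Note that $\kappa=b/\max D$, and that $D$ and $h$ satisfy the triangle inequality.

\section{Coalescing Random Walks and Time to Coalescence}\label{sec:coal}

Throughout this section and the next, we assume that $\tmix=o(\tmeet)$ and, except in the examples, we rescale time so that $\tmeet=1$. We put $w=\sqrt{\tmix}$, so that $w\to0$ and $\delta(w)\to0$.

First observe that $\sum_x\pi(x)^2\to0$. Indeed, from any starting points, two independent walks coincide at time $j\tmix$ with probability at least $\sum_x\pi(x)^2-2e^{-j}$. If the sum stayed bounded away from zero along a subsequence, we would have $\tmeet=O(\tmix)$ there. In particular, $\max\pi\to0$ and $|V|\to\infty$.

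We can therefore apply \citet[Theorem 2.2(i) and Proposition 2.5]{CCC}. They prove that for irreducible walks with $\sum_x\pi(x)^2\to0$ and $\tmix/\tmeet\to0$, and for fixed $1\le j<k$ and $t>0$,
\begin{equation}\label{eq:CCC}
P\big(|\Phi_t(\xi_k)|>j\big)\to P(Z_{j+1}+\dots+Z_k>t).
\end{equation}
The case $k=2$ says that $p(t)\to1-e^{-t}$. With Lemma \ref{lem:triple}, this gives $p(jw)\to0$ and $p^*(jw)\to0$ for fixed $j$. It also gives
$$\max_{x,y}P_{x,y}(M>1)\le2\delta(w)+1-p(1-w)\le\tfrac12$$
eventually. Comparing all walkers in $A_t$ with one of them, we conclude that eventually
\begin{equation}\label{eq:halve}
N(t+1)-1\le\tfrac12\big(N(t)-1\big)\quad\text{for all }t\ge0.
\end{equation}

A bounded number of walkers forget their positions in time $2w$, wherever they start. Let $\Psi:V\to V$ be a random map with independent $\pi$-distributed values, independent of $\Phi$.

\begin{lem}\label{lem:forget}
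Fix $J$. Uniformly over $|A|\le J$, the total variation distance between the laws of the restrictions to $A$ of $\Phi_{2w}$ and of $\Psi\circ\Phi_w$ tends to $0$.
\end{lem}

\begin{proof}
Run independent walks for time $w$ from the points of $\Phi_w(A)$. Given $\Phi_w$, the joint law of their endpoints is within $J\delta(w)$ of that of independent samples from $\pi$. These endpoints realize $\Phi_{2w}$ on $A$ unless two of the walks meet. In that case, some pair $x,y\in A$ first meets during $(w,2w]$, and $P_{x,y}(w<M\le2w)\le p(w)+2\delta(w)$.
\end{proof}

For a fixed integer $K\ge2$, let $t_K$ be the time at which $N(t_K)=K$. We would like to say that Kingman's coalescent takes over at time $t_K$. The danger is that the walkers present at that time may sit in atypical places and merge before they mix. Proposition \ref{prop:nodrop} rules this out, and it is the main step of the proof. It rests on the following estimate.

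\begin{lem}\label{lem:propagate}
If $\alpha\le\rho_t$ is a measure and $r\ge0$, then there is a measure $\alpha'$ with $\alpha'\le\rho_{t+r}$, $\alpha'\le\alpha P_r$ and
$$|\alpha'|\ge|\alpha|-\frac12\sum_{x,y}\alpha(x)\alpha(y)P_{x,y}(M\le r).$$
\end{lem}

\begin{proof}
Form $B\subset A_t$ by keeping each $x\in A_t$ independently with probability $\alpha(x)/\rho_t(x)$. Then $P(x\in B)=\alpha(x)$, and Lemma \ref{lem:neg} gives $P(x,y\in B)\le\alpha(x)\alpha(y)$ for $x\ne y$. Write $\Phi_{t+r}=\Phi'_r\circ\Phi_t$ and put $\alpha'(z)=P(z\in\Phi'_r(B))$. The two upper bounds on $\alpha'$ are immediate. The lower bound holds because $|B|-|\Phi'_r(B)|$ is at most the number of pairs in $B$ with a common image.
\end{proof}

\begin{prop}\label{prop:nodrop}
For fixed $K$, we have $N(t_K+w)\ge K/2-o(1)$.
\end{prop}

\begin{proof}
If $t_K<Kw$, apply Lemma \ref{lem:propagate} with $t=0$, $r=t_K+w$ and $\alpha=K\pi$. This is allowed because $\rho_0\equiv1$ and $\max\pi\to0$. We obtain $N(t_K+w)\ge K-K^2p((K+1)w)/2=K-o(1)$.

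Suppose now that $t_K\ge Kw$. The idea is to recruit one unit of mass in each of $K$ windows of length $w$. At most half of it is lost, and the rest mixes before the next unit is added. Put $s_i=t_K-(K-1-i)w$ for $0\le i\le K$. We construct measures $\alpha_i$ satisfying
$$\alpha_i\le\rho_{s_i},\qquad\alpha_i\le i\pi,\qquad|\alpha_i|\ge i/2-o(1),$$
starting from $\alpha_0=0$. Let $i<K$. Since $s_i\le t_K$, we have $N(s_i)\ge K\ge|\alpha_i|+1$. Hence there is a probability measure $\gamma$ such that $\alpha=\alpha_i+\gamma\le\rho_{s_i}$. Now
$$\sum_{x,y}\alpha(x)\alpha(y)P_{x,y}(M\le w)\le i^2p(w)+2ip^*(w)+1=1+o(1).$$
Lemma \ref{lem:propagate} therefore provides $\alpha'\le\rho_{s_{i+1}}$ with $\alpha'\le\alpha P_w$ and $|\alpha'|\ge|\alpha_i|+1/2-o(1)$. As $|\alpha|\le i+1$,
$$\sum_y\big(\alpha P_w(y)-(i+1)\pi(y)\big)^+\le(i+1)\delta(w)=o(1).$$
So $\alpha_{i+1}=\min\{\alpha',(i+1)\pi\}$ has the required properties. Finally, $s_K=t_K+w$ and $N(s_K)\ge|\alpha_K|$.
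\end{proof}

We write $o_K(1)$ for a quantity whose absolute value has a limit superior, along the sequence, that tends to $0$ as $K\to\infty$. Let $T=t_K+w$. Proposition \ref{prop:nodrop}, Lemma \ref{lem:neg} and Chebyshev's inequality give
\begin{equation}\label{eq:many}
P(|A_T|<K/5)=o_K(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:coal}]
Fix $K$. The variables $|A_{t_K}|$ have mean $K$, so they are tight. Conditioning on $\Phi_{t_K}$ and applying Lemma \ref{lem:forget}, we see that the law of $A_{T+w}$ is within $o(1)$ in total variation of that of $\Psi(A_T)$. The latter is the law of $\xi_J$, with an independent index $J$ distributed as $|A_T|$. By \eqref{eq:CCC} and \eqref{eq:many}, for $t>0$,
\begin{equation}\label{eq:tail}
\begin{split}
P(\sigma_j>T+w+t)&=P(Z_{j+1}+\dots+Z_J>t)+o(1)\\
&=P\Big(\sum_{i>j}Z_i>t\Big)+o_K(1).
\end{split}
\end{equation}

It remains to compare $T$ with $\tcoal$. By \eqref{eq:halve}, $P(\sigma>t_K+i)\le K2^{-i}$ for integers $i\ge0$. For fixed $K$ we may therefore integrate the first line of \eqref{eq:tail}, with $j=1$, to get
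$$E(\sigma-T-w)^+=E[2-2/J]+o(1)=2+o_K(1).$$
For $t\le t_K$, Chebyshev's inequality gives
$$P(\sigma\le t)\le\frac{N(t)}{(N(t)-1)^2}\le\frac{2}{N(t)-1}.$$
By \eqref{eq:halve}, $N(t)-1\ge2^i(K-1)$ whenever $0\le t\le t_K-i$. Hence
$$E(T+w-\sigma)^+=\int_0^{T+w}P(\sigma\le t)\,dt\le2w+\frac4{K-1}.$$
Together these estimates show that
\begin{equation}\label{eq:delay}
\tcoal=t_K+2+o_K(1).
\end{equation}
The variable $\sum_{i>j}Z_i$ is positive and has a continuous distribution. The theorem follows from \eqref{eq:tail} and \eqref{eq:delay} upon letting $K\to\infty$.
\end{proof}

To use \eqref{eq:delay} we need an upper bound on $t_K$. The next lemma is a continuous-time version of the estimate of \cite{KMS}, with the dependence on $K$ made explicit.

\begin{lem}\label{lem:decay}
Suppose that the walks are reversible. There is an absolute constant $C$ such that, eventually along the sequence, $N(t)\le L$ and $K\ge146$ imply
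$$t_K\le t+C\big(\sqrt{\tmix}\,\log L+1/K\big).$$
\end{lem}

\begin{proof}
Let $r\in[\tmix,1]$. The function $p$ is subadditive and $p(1)\ge1/2$ eventually, so $p(r)\ge r/4$. Take $k=\lceil2/\sqrt{p(r)}\,\rceil$ independent stationary walks, and let $W$ be the number of pairs that meet by time $r$. Then $1\le E[W]\le9/2$, and Lemma \ref{lem:triple} gives
$$E[W^2]\le E[W]+E[W]^2+2k^3p(r)^{3/2}\le80.$$
Thus $P(W\ge1)\ge1/80$.

By reversibility and the Cauchy--Schwarz inequality,
$$\frac{P_{2\tmix}(x,y)}{\pi(y)}=\sum_z\frac{P_{\tmix}(x,z)P_{\tmix}(y,z)}{\pi(z)}\ge\Big(\sum_zP_{\tmix}(x,z)\wedge P_{\tmix}(y,z)\Big)^2\ge\frac13.$$
So at time $2\tmix$, each of a family of independent walks can be declared stationary with probability $1/3$, independently of the others. Among $\ell=\lceil72/\sqrt r\,\rceil\ge12k$ walks, at least $k$ are declared stationary with probability at least $1/2$. Hence any $\ell$ walkers experience a coalescence within time $3r$ with probability at least $1/160$. Splitting $A_{t'}$ into groups of size $\ell$ gives
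$$N(t'+3r)\le N(t')-\frac{N(t')/\ell-1}{160}\le\Big(1-\frac1{320\ell}\Big)N(t')\quad\text{if }N(t')\ge2\ell.$$
It follows that for $L'\ge146/\sqrt r$, the function $N$ falls from $2L'$ to $L'$ in time $O(\sqrt r)$. Given $L'\ge146$, choose $r=\max\{\tmix,(146/L')^2\}$, so that this time is $O(\sqrt{\tmix}+1/L')$. Now sum over $L'=K,2K,4K,\dots$ below $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Lemma \ref{lem:decay} with $t=0$ and $L=|V|$ gives $t_K=o_K(1)$, so $\tcoal\to2$ by \eqref{eq:delay}. The other assertions follow from Theorem \ref{th:coal} and Corollary \ref{cor:density}.
\end{proof}

\section{Voter Model on Rapidly Mixing Graphs}\label{sec:main}

We first describe $\nu$ on bounded sets of vertices, up to the unknown factor $b$. We then transport this description to all of $V$, which also determines $b$.

\begin{lem}\label{lem:flat}
We have $\kappa\to1$ and $\lambda\to1$.
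\end{lem}

\begin{proof}
Let $G=\{(x,y):P_{x,y}(M\le w)\le\sqrt{p(w)}\}$. By Markov's inequality, its complement has $\pi\otimes\pi$-measure at most $\sqrt{p(w)}$. Hence for $(x,y)\in G$,
$$P_{x,y}\big(M>w,\ (X_w,Y_w)\in G\big)\ge1-2\sqrt{p(w)}-2\delta(w).$$
Iterating, and comparing with the tail bound following \eqref{eq:h}, we find that $e^{-\lambda w}$ is at least the right-hand side. Thus $e^{-\lambda w}\to1$. At a pair where $h=1$, equation \eqref{eq:h} gives $e^{-\lambda w}\le\kappa+2\delta(w)$, so $\kappa\to1$. Since $h\le1$, this means that $h\to1$ in $L^1(\pi\otimes\pi)$. Averaging \eqref{eq:h} at $t=1$ now gives $\kappa e^{-\lambda}=1-p(1)+o(1)\to e^{-1}$.
\end{proof}

\begin{lem}\label{lem:moments}
For every polynomial $f$ with $f(0)=f(1)=0$,
$$\frac{E_\nu[f(\theta)]}{3b}\to\int_0^1f(x)\,dx.$$
\end{lem}

\begin{proof}
Let $f_k(x)=1-x^k-(1-x)^k$. The $f_k$ with $k\ge 2$ even span the polynomials that vanish at $0$ and $1$ and are invariant under $x\mapsto1-x$. As $\nu$ is symmetric, it suffices to consider $f=f_k$. By \eqref{eq:u}, for any $t>0$,
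$$E_\nu[f_k(\theta)]=E[u(\xi_k)]=e^{\lambda t}E[u(\Phi_t(\xi_k))].$$
Couple the walkers with independent stationary walks $X^1,\dots,X^k$. On the event $|\Phi_t(\xi_k)|=2$,
$$0\le1-\frac{u(\Phi_t(\xi_k))}{\max D}\le\sum_{i<j}\big(1-h(X^i_t,X^j_t)\big),$$
and the right-hand side has mean at most $k^2(1-\kappa)\to0$. On the event $|\Phi_t(\xi_k)|\ge3$ we use $u\le k\max D$. Put $R=Z_3+\dots+Z_k$. By \eqref{eq:CCC} and Lemma \ref{lem:flat}, every limit point of $E_\nu[f_k(\theta)]/b$ is within $ke^tP(R>t)$ of
$$e^tP(R\le t<R+Z_2)=E[e^R;R\le t].$$
Let $t\to\infty$. The error vanishes because $E[e^{2R}]<\infty$, and
$$E[e^R]=\prod_{i=3}^k\frac{i(i-1)}{(i-2)(i+1)}=3\,\frac{k-1}{k+1}=3\int_0^1f_k(x)\,dx.\qedhere$$
\end{proof}

For $A\subset V$, define
$$\Delta(A)=\sum_{\zeta}\left|\frac{\nu(\eta|_A=\zeta)}{3b}-\mu_w(\eta|_A=\zeta)\right|,$$
where the sum is over nonconstant $\zeta\in\{0,1\}^A$.

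\begin{prop}\label{prop:local}
For fixed $J$, we have $\max_{|A|\le J}\Delta(A)\to0$. Moreover, eventually $\Delta(A)\le2|A|$ for all $A$.
\end{prop}

\begin{proof}
By \eqref{eq:u}, $\Delta(A)\le|A|/(3\kappa)+1$, which gives the second claim. For the first, let $\eta$ have law $\nu$ and be independent of $\Phi$ and $\Psi$. For nonconstant $\zeta$, quasi-stationarity and duality give
$$e^{-2\lambda w}\nu(\eta|_A=\zeta)=P\big((\eta\circ\Phi_{2w})|_A=\zeta\big).$$
For any fixed map $\varphi:A\to V$, the probability that $\eta\circ\varphi$ is nonconstant is at most $J\max D=O(b)$. By Lemma \ref{lem:forget}, we may therefore replace $\Phi_{2w}$ by $\Psi\circ\Phi_w$ at a cost of $o(b)$.

Condition on $\Phi_w$ and let $j=|\Phi_w(A)|$. Given $\eta$, the values of $\eta\circ\Psi$ on $\Phi_w(A)$ are independent Bernoulli variables with mean $\theta(\eta)$. By Lemma \ref{lem:moments}, a given pattern on $\Phi_w(A)$ with $i$ ones, where $0<i<j$, has probability
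$$E_\nu[\theta^i(1-\theta)^{j-i}]=3b\left(\int_0^1x^i(1-x)^{j-i}\,dx+o(1)\right).$$
The integral is the probability of that pattern under $\mu_0$. Composing a sample from $\mu_0$ with $\Phi_w$ produces $\mu_w$, and $e^{-2\lambda w}\to1$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lem:flat} shows that $\lambda\tmeet\to1$. Fix $K$ and recall that $T=t_K+w$. Consider the configuration $\eta\circ\Phi_{t_K}$, with $\eta$ independent of $\Phi$. If $\eta$ has law $\nu$, then its law restricted to $\Omega$ is $e^{-\lambda t_K}\nu$. If $\eta$ has law $\mu_w$, then its law is $\mu_T$. Given $\Phi_{t_K}$, the configuration depends only on the restriction of $\eta$ to $A_{t_K}$. Therefore
\begin{equation}\label{eq:TV}
\sum_{\eta\in\Omega}\left|\frac{e^{-\lambda t_K}}{3b}\,\nu(\eta)-\mu_T(\eta)\right|\le E[\Delta(A_{t_K})]\to0.
\end{equation}
The convergence follows from Proposition \ref{prop:local}, since $E[|A_{t_K}|^2]\le K^2+K$ by Lemma \ref{lem:neg}.

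Under $\mu_0$, a set of $j$ vertices is unanimous with probability $2/(j+1)$. Hence by \eqref{eq:many},
$$1-\mu_T(\Omega)=E\left[\frac2{|A_T|+1}\right]=o_K(1).$$
Comparing total masses in \eqref{eq:TV}, we obtain
$$\frac{e^{-\lambda t_K}}{3b}=1+o_K(1)\qquad\text{and}\qquad\|\nu-\mu_T\|_{\TV}=o_K(1).$$
By \eqref{eq:delay}, $T=\tcoal-2+o_K(1)$. Letting $K$ grow sufficiently slowly along the sequence and taking $s=T$ proves (1).

By \eqref{eq:delay} and $\lambda\to1$, we also have $e^{-\lambda t_K}=a(1+o_K(1))$. The ratio $a/(3b)$ does not depend on $K$, so it tends to $1$. Part (3) is now Proposition \ref{prop:local}. Finally, by Lemma \ref{lem:moments} and the method of moments, the law of $\theta$ under $\nu$, weighted by $2\theta(1-\theta)/b$, converges weakly to $6x(1-x)\,dx$. Integrating $\mathbf 1_I(x)/(2x(1-x))$ gives $\nu(\theta\in I)/b\to3|I|$, which completes the proof of (2).
\end{proof}

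Corollary \ref{cor:density} follows at once. Part (1) gives $c\ge2$, part (2) identifies the limit on $(0,1)$, and the remaining mass is split equally between $0$ and $1$ by symmetry.

\begin{xmpl}\label{ex:bipartite}
Consider $K_{n,m}$ with $m\le n$ and $m\to\infty$. Here $\tmix=O(1)$, while $p(t)\le(1+2t)\max\pi\le(1+2t)/(2m)$, so our hypothesis holds. By \citet[Proposition 5.1]{BPSV},
$$\lambda=2\left(1-\sqrt{1-\tfrac1{2n}-\tfrac1{2m}}\right)\sim\frac1{2n}+\frac1{2m}.$$
Counting walkers that have not moved gives $N(t)\ge ne^{-t}$. Occupied vertices in the large part are vacated at rate $1$, and new ones are occupied at total rate at most $m$, so $N(\log n)\le2m+1$. By Lemma \ref{lem:decay},
$$\log(n/K)\le t_K\le\log n+O(\sqrt m\log m+m/K).$$
Thus \eqref{eq:delay} gives $\tcoal=\log n+2\tmeet+o(m)$ and $a\sim n^{-\lambda}$. The transition takes place when $m$ is of order $\log n$. If $m\sim\beta\log n$, the uniform component has weight $e^{-1/(2\beta)}$.
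\end{xmpl}

\begin{xmpl}
For transitive reversible walks with $\tmix=o(\tmeet)$, we have $\tcoal\sim2\tmeet$ by \citet[Theorem 1.1]{Oliveira13}. The density is therefore asymptotically uniform under the QSD on hypercubes and on the tori $(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$.

For $d\ge3$ we have $w=o(L^d)$, and the bound $P_t(x,y)\le C(t^{-d/2}+L^{-d})$ shows that two walks meet during $(r,w]$ with probability $O(r^{1-d/2}+w/L^d)$. So the partition of a fixed finite set induced by $\Phi_w$ converges in law to the final partition for coalescing walks on $\mathbb Z^d$. The extremal invariant measure $\nu_x$ of the voter model on $\mathbb Z^d$ gives the blocks of that partition independent Bernoulli opinions with mean $x$, see \citet[Chapter V]{Liggett}. By Theorem \ref{th:main}(3), the QSD of the torus converges locally to $\int_0^1\nu_x\,dx$.
\end{xmpl}

\section{Voter Model on Arbitrary Graphs}\label{sec:general}

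We now drop the standing assumption of the last two sections.

\begin{proof}[Proof of Theorem \ref{th:converse}]
If $\tmix=o(\tmeet)$, then Proposition \ref{prop:local} with $A=\{x,y\}$ gives $D(x,y)/b=P_{x,y}(M>w)+o(1)$ uniformly. Since $p^*(w)\to0$, this implies \eqref{eq:homog}.

Conversely, let $\varepsilon\to0$ denote the left-hand side of \eqref{eq:homog}, and rescale time so that $\lambda=1$. The function $H=D/b$ satisfies \eqref{eq:h}, so
$$|P_{x,y}(M>t)-e^{-t}|\le E_{x,y}|H(X_t,Y_t)-1|+|H(x,y)-1|.$$
Averaging over $y$, we obtain for all $x$ and $t$ that
\begin{equation}\label{eq:exp}
\sum_y\pi(y)\,\big|P_{x,y}(M\le t)-(1-e^{-t})\big|\le2\varepsilon.
\end{equation}
In particular, $p^*(t)\le t+2\varepsilon$, and $\tmeet\ge1/2$ eventually. It therefore suffices to prove that $\delta(2t)\to0$ for each fixed $t\in(0,1]$. In the first two steps below, we divide $[0,t]$ into $j$ windows of length $r=t/j$.

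\subsubsection*{1. Every walk acquires a bounded density.}
Let $X$ start from any $x$. Let $\chi_i$ be the conditional probability, given $X$, that an independent stationary walk meets $X$ during the $i$th window. Condition on $X$ up to the start of that window. By \eqref{eq:exp} and Lemma \ref{lem:triple}, eventually $\chi_i$ has conditional mean at least $r/2$ and conditional second moment at most $3r^2$. By the Paley--Zygmund inequality, $\chi_i\ge r/4$ with conditional probability at least $1/48$. Hence $k$ independent stationary walks all miss $X$ during $[0,t]$ with probability at most
$$(47/48)^j+(1-r/4)^k.$$
Given $\beta\in(0,1/2)$, choose $j$ and then $k$ so that this is at most $\beta$. Letting $X$ follow the first of these walks that it meets, we get $P_t(x,B)\le k\pi(B)+\beta$ for all $B\subset V$. Thus, apart from a part of mass at most $\beta$, the law $P_t(x,\cdot)$ is a multiple of a probability measure $\gamma\le2k\pi$.

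\subsubsection*{2. Small clusters carry little mass.}
Fix $k$, and let $f(t')=E|\Phi_{t'}(\xi_k)|$. At the start $t'$ of a window, run independent walks from the points of $\Phi_{t'}(\xi_k)$. Let $W$ be the number of pairs that meet during the window, and let $W'$ be the number of pairs of such pairs that share a walk. At least $W-2W'$ coalescences occur, since a meeting pair that shares no walk with another one coalesces. The set $\Phi_{t'}(\xi_k)$ is contained in a set distributed as $\xi_k$. Hence \eqref{eq:exp}, Jensen's inequality and Lemma \ref{lem:triple} give
$$E[W]\ge\tfrac12(1-e^{-r})(f(t)-1)^2-k^2\varepsilon,\qquad E[W']\le k^3(r+2\varepsilon)^2,$$
where we used $f(t')\ge f(t)$. There are at most $k$ coalescences in total. Summing over the windows, passing to the limit along the sequence, and then letting $j\to\infty$, we find that $\limsup f(t)\le1+\sqrt{2k/t}$.

Put $m(z)=\pi(\Phi_t^{-1}(z))$. Then $f(t)=E\sum_z(1-(1-m(z))^k)$, and each summand with $m(z)\le1/k$ is at least $km(z)/2$. Therefore
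\begin{equation}\label{eq:dust}
\limsup E\sum_{z:\,m(z)\le1/k}m(z)\le\frac{2}{k}\Big(1+\sqrt{2k/t}\Big).
\end{equation}

\subsubsection*{3. Bounded densities mix.}
Fix $L\ge1$, let $\gamma\le L\pi$ be a probability measure, and put $m_\gamma(z)=\gamma(\Phi_t^{-1}(z))$. Since $\gamma-\pi$ has total mass zero and $|\gamma(x)-\pi(x)|\le L\pi(x)$, the bound \eqref{eq:exp} gives
$$E\sum_z(m_\gamma(z)-m(z))^2=\sum_{x,y}(\gamma-\pi)(x)\,(\gamma-\pi)(y)\,P_{x,y}(M\le t)\le2L^2\varepsilon.$$
At most $k$ vertices have $m(z)>1/k$, and $|m_\gamma-m|\le Lm$ everywhere. As $E[m_\gamma]=\gamma P_t$ and $E[m]=\pi$,
$$\sum_z|\gamma P_t(z)-\pi(z)|\le L\sqrt{2k\varepsilon}+L\,E\sum_{z:\,m(z)\le1/k}m(z).$$
By \eqref{eq:dust}, with $k$ arbitrarily large, the left-hand side tends to $0$ uniformly over $\gamma\le L\pi$. Combining this with Step 1 gives $\limsup\delta(2t)\le\beta$, and $\beta$ is arbitrary.
\end{proof}

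For the last theorem we need a standard bound on powers of a nonnormal matrix. Estimates of this type can be found in \cite{Gil}.

\begin{lem}\label{lem:matrix}
If an operator $S$ on a finite-dimensional Hilbert space has spectral radius at most $1/4$ and Hilbert--Schmidt norm at most $R$, then $\|S^j\|\le e^{8R^2}2^{-j}$.
\end{lem}

\begin{proof}
Choose an orthonormal basis of the complexified space in which $S$ is upper triangular. Let $U$ be the matrix of absolute values of the entries above the diagonal, and let $r_k$ be the squared norm of its $k$th row. Then $(Ug)_k^2\le r_k\sum_{l>k}g_l^2$ for real $g$. Iterating,
$$\|U^i\|^2\le\sum_{k_1<\dots<k_i}r_{k_1}\cdots r_{k_i}\le\frac{R^{2i}}{i!}\le16^{-i}e^{16R^2}.$$
The entries of $S^j$ are bounded in absolute value by those of $(I/4+U)^j$, and the binomial theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
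Let $t=2\tcoal$. Then $P(|A_t|=1)\ge1/2$, which forces $N(t)<4$ by Lemma \ref{lem:neg} and Chebyshev's inequality. By \eqref{eq:u},
$$1=u(V)\le e^{\lambda t}(N(t)-1)\max D\le3e^{2\lambda\tcoal}\,b/\kappa.$$
This is the lower bound. Also $b=\kappa\max D\le\kappa$.

For the remaining bound, fix $\eta$ and $t$. One of the two opinion classes of $\eta$ has $\rho_t$-mass at least $N(t)/2$. By Lemma \ref{lem:neg}, $A_t$ misses this class with probability at most $2/N(t)$. The set $A_t$ contains the position of a stationary walker, so it meets the other class with probability at least $\theta(1-\theta)$. Averaging over $\nu$ gives
$$e^{-\lambda t}=P_\nu(\tau>t)\ge\frac b2-\frac2{N(t)}.$$
At $t_0=\lambda^{-1}\log(4/b)$ we therefore have $N(t_0)\le8/b$.

For two-element sets $A$ and $B=\{y,z\}$, put $S(A,B)=P(\Phi_{t_0}(A)=B)$ and $m(B)=\rho_{t_0}(y)\rho_{t_0}(z)$. By Lemma \ref{lem:neg},
$$S(A,B)\le P(B\subset A_{t_0})\le m(B),$$
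and $m$ has total mass at most $R=32/b^2$. As an operator on $L^2(m)$, the kernel $S$ thus has Hilbert--Schmidt norm at most $R$. Its spectral radius is $e^{-\lambda t_0}\le1/4$. If $\sigma>(j+1)t_0$, then some pair in $A_{t_0}$ stays apart for a further time $jt_0$. By Lemma \ref{lem:matrix},
$$P(\sigma>(j+1)t_0)\le\sum_Bm(B)\,(S^j\mathbf 1)(B)\le Re^{8R^2}2^{-j}.$$
This is at most $1/2$ for some $j=O(b^{-4})$. The tail of $\sigma$ is submultiplicative, so $\tcoal\le2(j+1)t_0$. We conclude that $\lambda\tcoal=O(b^{-4}\log(4/b))=O(b^{-5})$.
\end{proof}

\begin{xmpl}
On a vertex-transitive graph, $\sum_y\pi(y)h(x,y)=\kappa$ for every $x$, so the triangle inequality gives $\kappa\ge1/2$. Reversibility gives $P_{\pi,\pi}(M>t)\le e^{-\lambda t}$, and hence $\lambda\tmeet\le1$. By \cite{Oliveira12}, $\tcoal$ is at most an absolute constant times the maximal mean hitting time, which is at most $4\tmeet$ for these graphs, see \citet[Proposition 14.5]{AF}. Theorem \ref{th:general} therefore bounds $b$ below by an absolute constant on all finite connected vertex-transitive graphs, however slowly they mix.
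\end{xmpl}

\end{document}
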